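\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\numberwithin{equation}{section}
\begin{document}

\title[A short proof of the effective Reifenberg theorem]{A short proof of the
effective Reifenberg theorem in Hilbert and Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Edelen, Naber and Valtorta says that a measure on a Banach space whose
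Jones $\beta$-numbers satisfy a Dini condition has bounded mass outside a family of
balls with a $k$-dimensional packing bound. The power of $\beta$ in the condition is
$1$ in general, $2$ in Hilbert spaces, and the power of smoothness of the space when
$k=1$. Their proof builds a sequence of bi-Lipschitz approximating manifolds.

We give a short proof of all three cases in which no manifold is built. It rests on
one observation: for a suitable kernel, every ball contains a ball three times
smaller on which the smoothed density of the measure is at least as large, up to an
error controlled by $\beta$. It is then enough to follow a single nested sequence of
balls. We also show that in spaces such as $\ell^1$ the original statement needs a
bound on $\beta$ at the top scale, which is implicit in the original proof.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Reifenberg \cite{reif} proved that a closed subset of $\R^n$ which is uniformly close
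to $k$-planes at all points and scales is a topological disk. Such a set may have
infinite $k$-dimensional measure. To bound the measure one needs the deviations from
flatness to be summable over scales, as in the work of Jones \cite{jones}, Toro
\cite{toro} and David--Toro \cite{DT}. For a Borel measure $\mu$ on a Banach space
$X$, the deviation in the open ball $B_r(x)$ is measured by
\begin{gather}\label{eq:beta}
\beta^k_\mu(x,r)^2=\inf_W\ r^{-k-2}\int_{B_r(x)}d(y,W)^2\,d\mu(y)\,,
\end{gather}
where $W$ ranges over affine $k$-planes.

Naber--Valtorta \cite{NV} obtained mass bounds for discrete measures in $\R^n$ from
square summability of these numbers, and Mi\'skiewicz \cite{mis} removed the smallness
assumption from their result. Edelen--Naber--Valtorta treated arbitrary measures,
first in $\R^n$ \cite{ENV-Rn} and then in Hilbert and Banach spaces \cite{ENV}. All
of these proofs construct approximating manifolds by gluing projections onto best
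planes, and then estimate the distortion of the gluing maps. Naber's notes
\cite{naber} organize the Euclidean argument through neck regions, and Koirala
\cite{koirala} has announced a parabolic version along the same lines. Tolsa
\cite{tolsa} gave another proof of the rectifiability criterion of \cite{ENV-Rn},
using the corona decomposition of Azzam--Tolsa \cite{AT}.

\vspace{3mm}

The purpose of this paper is to prove the main theorem of \cite{ENV} without any of
these constructions. We work with a smoothed density
\begin{gather*}
\Theta(x,r)=r^{-k}\int\phi\big(\norm{y-x}/r\big)\,d\mu(y)\,,
\end{gather*}
and choose $\phi$ so that, on a Euclidean $k$-plane, the kernel at scale $r$ is
\emph{exactly} an average of kernels at scale $r/3$. If $\mu$ lives on such a plane,
then $\Theta(x,r)$ is at most an average of values $\Theta(z,r/3)$, so one of these
values is at least $\Theta(x,r)$. For a general measure on a Hilbert space, the
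Pythagorean theorem shows that this fails by at most $c\beta(x,r)^2$. Iterating, a
large density at the top scale forces a large density at the bottom scale. The
theorem follows from this and one application of the Vitali covering lemma.

The same argument works for $k=1$ in a smooth space. Neither of these two cases
requires any comparison between best planes. In a general Banach space we change the
norm once, and use a short tilting estimate along our one sequence of balls. No
partitions of unity, graph estimates, bi-Lipschitz maps or iterated coverings by good
and bad balls appear. Besides basic measure theory and the Hahn--Banach theorem, we
quote only the Vitali lemma and Auerbach's lemma. We do not address the
rectifiability and parametrization results which \cite{ENV} also draws from its
construction.

\vspace{3mm}

Several ingredients are borrowed. Norm-one projections onto lines, and the
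Pythagorean inequality they satisfy in smooth spaces, are the source of the power
gain in \cite{ENV}; see also \cite{BM}. Lemma \ref{lem:tilt} is a version of the
tilting estimates of \cite{NV,mis,ENV}. The device of assuming a density bound on
smaller balls goes back to the induction in \cite{NV}, and taking that bound large
compared with the $\beta$-numbers is from \cite{mis}. Our profile $\phi$ is a radial
variant of a classical infinite convolution, studied by Jessen--Wintner \cite{JW} and
known as Rvachev's up function; see also \cite{arias}. It serves as a compactly
supported substitute for the heat kernel, and the almost monotonicity of $\Theta$ is
similar in spirit to Huisken's formula \cite{huisken}.

\section{Main theorem}

Throughout, $X$ is a real Banach space and $0\le k\le\dim X$ is an integer. The
modulus of smoothness of $X$ is
\begin{gather*}
\rho_X(t)=\sup_{\norm{x}=1,\ \norm{y}=t}\frac{\norm{x+y}+\norm{x-y}}{2}-1\,.
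\end{gather*}
The space is \emph{uniformly smooth} if $\rho_X(t)=o(t)$ as $t\to0$, and has
\emph{power type} $\alpha\in[1,2]$ if $\rho_X(t)=O(t^\alpha)$. The following is
\cite[Theorem 2.1]{ENV}, with one correction explained below.

\begin{theorem}\label{thm:main}
Suppose that one of the following holds:
\begin{enumerate}
\item[i.] $X$ is any Banach space and $\alpha=1$;
\item[ii.] $X$ is a Hilbert space and $\alpha=2$;
\item[iii.] $X$ is uniformly smooth of power type $\alpha$, and $k=1$.
\end{enumerate}
Let $\mu$ be a finite Borel measure on $X$, let $\cS\subset B_1(0)$ be a set of full
$\mu$-measure, and let $M\ge0$. Suppose each $s\in\cS$ has a radius $r_s\in(0,1)$
with
\begin{gather}\label{eq:dini}
\int_{r_s}^2\beta^k_\mu(s,r)^\alpha\,\frac{dr}{r}\le M^{\alpha/2}\,.
\end{gather}
If $X$ is not uniformly smooth, which can happen only in case i, suppose also that
\begin{gather}\label{eq:top}
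\beta^k_\mu(0,1)^2\le M\,.
\end{gather}
Then there are a countable set $\cS'\subset\cS$ and a constant $c=c(k,\alpha,\rho_X)$
such that
\begin{gather}\label{eq:conclusion}
\mu\Big(B_1(0)\setminus\bigcup_{s\in\cS'}B_{r_s}(s)\Big)\le cM
\qquad\text{and}\qquad\sum_{s\in\cS'}r_s^k\le c\,.
\end{gather}
\end{theorem}

\begin{remark}\label{rem:top}
Condition \eqref{eq:top} is not listed in the June 2018 arXiv version of \cite{ENV},
whose numbering we follow. It cannot be omitted: Section \ref{sec:example} shows that
the statement without it is false in $\ell^1$. It enters the proof in \cite{ENV}
through Lemma 3.3 there, which replaces the upper limit $2$ in \eqref{eq:dini} by
$\infty$, as required by the Covering Lemma 6.3 there. If \eqref{eq:dini} holds with
any upper limit $R>2$, then \eqref{eq:top} holds with $c(k,R)M$ in place of $M$, by
\eqref{eq:inclusion} below. In uniformly smooth spaces, and in particular in cases ii
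and iii, we prove the statement exactly as it appears in \cite{ENV}.
\end{remark}

\section{Preliminaries}

We fix $K\ge1$ with $\rho_X(t)\le Kt^\alpha$ for all $t>0$. This is possible because
$\rho_X(t)\le t$, and in cases i and ii we take $K=1$. Unless stated otherwise, $c$
denotes a constant depending only on $k$, $\alpha$ and $K$. We put $\Lambda=2k+1$.

\subsection{Beta numbers}
We drop the superscript $k$. It is immediate from \eqref{eq:beta} that
$\beta_{\lambda\mu}^2=\lambda\beta_\mu^2$, that $\beta_\nu\le\beta_\mu$ when
$\nu\le\mu$, and that
\begin{gather}\label{eq:inclusion}
\beta_\mu(x,r)^2\le(R/r)^{k+2}\beta_\mu(y,R)^2
\quad\text{whenever }B_r(x)\subset B_R(y)\,.
\end{gather}

\subsection{Round subspaces}
We shall average over planes of the following kind.

\begin{definition}
Let $N$ be a norm on $X$. A $k$-dimensional subspace $V$ is \emph{round} for $N$ if
$N|_V$ comes from an inner product, and there is a linear projection $\pi:X\to V$
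with $N(\pi y)\le N(y)$ for all $y$.
\end{definition}

In a Hilbert space every $V$ is round for the given norm. The same is true in any
Banach space when $k\le1$, by the Hahn--Banach theorem. In general, we can choose a
norm for which all subspaces near a given one are round. We measure nearness by
\begin{gather*}
\theta(V',V)=\max\{d(v',V):v'\in V',\ \norm{v'}=1\}\in[0,1]\,.
\end{gather*}

\begin{lemma}\label{lem:renorm}
Let $V_0\subset X$ be a subspace of dimension $k\ge1$. There is a norm $N$ on $X$,
with $\norm{\cdot}\le N\le\Lambda\norm{\cdot}$, having the following property. If
$n\ge0$ and $V_1,\dots,V_n$ are $k$-dimensional subspaces with
$\sum_{j=1}^n\theta(V_j,V_{j-1})\le1/(4k)$, then $V_n$ is round for $N$.
\end{lemma}

\begin{proof}
By Auerbach's lemma \cite[Proposition 1.c.3]{LT}, $V_0$ has a basis of unit vectors
whose coordinate functionals $\xi_1,\dots,\xi_k$ have norm one. Extend these to $X$
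with norm one, and set
\begin{gather*}
Ly=2\sqrt k\,(\xi_1(y),\dots,\xi_k(y))\in\R^k\,,\qquad
N(y)=\max\{\norm{y},|Ly|\}\,,
\end{gather*}
where $|\cdot|$ is the Euclidean norm. Then $|Ly|\le2k\norm{y}$. Let $\kappa(V)$ be
the minimum of $|Lv|$ over $v\in V$ with $\norm{v}=1$. We have $\kappa(V_0)\ge2$,
since $\norm{v}\le\sum_i|\xi_i(v)|$ on $V_0$.

A unit vector $v'\in V'$ lies within $\theta=\theta(V',V)$ of some $v\in V$, so
\begin{gather*}
|Lv'|\ge\kappa(V)(1-\theta)-2k\theta\ge\kappa(V)-4k\theta\,.
\end{gather*}
Summing along the chain gives $\kappa(V_n)\ge1$. Therefore $N(v)=|Lv|$ on $V_n$, and
$L|_{V_n}$ is an isomorphism onto $\R^k$. The projection $\pi=(L|_{V_n})^{-1}L$
satisfies $N(\pi y)=|Ly|\le N(y)$.
\end{proof}

\subsection{Tilting control}
The next lemma, like the previous one, is needed only in case i.

\begin{lemma}\label{lem:tilt}
Let $k\ge1$, $a\in(0,1)$, $A>0$ and $\eta=39^{-k}a/2$. Suppose that a finite Borel
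measure $\nu$ and a ball $B=B_r(x)$ satisfy
\begin{gather*}
\nu(B)\ge aAr^k\,,\qquad
\nu(B\cap B_{3\eta r}(z))\le A(3\eta r)^k\quad\text{for all }z\in X\,.
\end{gather*}
Then any two affine $k$-planes $W,W'$, parallel to subspaces $V,V'$, satisfy
\begin{gather*}
A\,\theta(V',V)^2\le c(k,a)\,r^{-k-2}\int_B\big(d(y,W)^2+d(y,W')^2\big)\,d\nu(y)\,.
\end{gather*}
\end{lemma}

\begin{proof}
We may assume $\theta=\theta(V',V)>0$. Choose a unit vector $v'\in V'$ with
$d(v',V)=\theta$, and a norm-one functional $\xi$ with $\xi|_V=0$ and
$\xi(v')=\theta$. Then $\xi$ takes a constant value $b$ on $W$, and
$H=W'\cap\{\xi=b\}$ is a $(k-1)$-plane. Let
\begin{gather*}
G=\{y\in B:d(y,W)+d(y,W')<\theta\eta r\}\,.
\end{gather*}
If $y\in G$ and $y'\in W'$ is a nearest point, then $|\xi(y')-b|<\theta\eta r$. So
$y'-\theta^{-1}(\xi(y')-b)v'$ is a point of $H\cap B_{3r}(x)$ within $2\eta r$ of
$y$. By comparing volumes in $H$, the set $H\cap B_{3r}(x)$ is covered by at most
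$(13/\eta)^{k-1}$ balls of radius $\eta r$. Hence
\begin{gather*}
\nu(G)\le(13/\eta)^{k-1}A(3\eta r)^k\le aAr^k/2\,.
\end{gather*}
Thus $\nu(B\setminus G)\ge aAr^k/2$, while
$d(y,W)^2+d(y,W')^2\ge(\theta\eta r)^2/2$ on $B\setminus G$.
\end{proof}

\subsection{Almost antipodal points}
The following fact is used only to dispense with \eqref{eq:top}.

\begin{lemma}\label{lem:three}
If $X$ is uniformly smooth, there is $\eps=\eps(\rho_X)\in(0,1)$ such that no three
points of $B_1(0)$ have all their mutual distances at least $2-\eps$.
\end{lemma}

\begin{proof}
Choose $t\in(0,1)$ with $\rho_X(t)\le t/8$, and let $\eps=t/8$. Suppose $x,y,z$ are
three such points. For each pair choose a norm-one functional with
$f_{xy}(x-y)=\norm{x-y}$, and put $f_{yx}=-f_{xy}$. Then $f_{xy}(x)\ge1-\eps$ and
$f_{xz}(x)\ge1-\eps$. So for every unit vector $w$,
\begin{gather*}
2-2\eps+t(f_{xy}-f_{xz})(w)\le\norm{x+tw}+\norm{x-tw}\le2+2\rho_X(t)\,.
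\end{gather*}
The last inequality passes from $\norm{x}=1$ to $\norm{x}\le1$ by convexity in $x$.
Hence $\norm{f_{xy}-f_{xz}}\le1/2$, and likewise at $y$ and $z$. This is impossible,
since $2f_{xy}=(f_{xy}-f_{xz})+(f_{yz}-f_{yx})+(f_{zy}-f_{zx})$ has norm $2$.
\end{proof}

\section{Density estimates in Banach spaces}

\subsection{The profile}
We first construct a kernel which is an average of smaller copies of itself.

\begin{lemma}\label{lem:profile}
There is a nonincreasing Lipschitz function $\phi:[0,\infty)\to[0,1]$, depending only
on $k$, with $\phi=1$ on $[0,1/6]$ and $\phi=0$ on $[1/2,\infty)$, such that
\begin{gather}\label{eq:refine}
\phi(|u|)=\frac{3^k}{|D|}\int_D\phi(3|u-z|)\,dz\quad\text{for all }u\in\R^k\,,
\qquad D=\{z\in\R^k:|z|<1/3\}\,.
\end{gather}
\end{lemma}

\begin{proof}
For $k=0$ the average is over one point and \eqref{eq:refine} is trivial. For
$k\ge1$, let $Z_1,Z_2,\dots$ be independent and uniformly distributed in the unit
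ball of $\R^k$. Set
\begin{gather*}
Y=\sum_{j\ge2}3^{-j}Z_j\,,\qquad f(u)=\mathbb{P}(|u-Y|<1/3)\,.
\end{gather*}
The function $f$ is radial, and we write $f(u)=\phi(|u|)$. As $|Y|\le1/6$, we have
$f=1$ for $|u|<1/6$ and $f=0$ for $|u|\ge1/2$. The variable $Z_1/3+Y$ has density
$f/|D|$, and it has the same law as $3Y$. So $Y$ has density $3^kf(3\,\cdot)/|D|$,
and inserting this in the definition of $f$ gives \eqref{eq:refine}. Since this
density is bounded, $f$ is Lipschitz.

A convolution of two nonnegative radially nonincreasing functions is radially
nonincreasing. Indeed, the layer cake formula reduces this to the fact that the
volume of the intersection of two balls does not increase as their centers move
apart. So replacing $Y$ by a partial sum in the definition of $f$ gives a radially
nonincreasing function. These functions converge pointwise to $f$, because
$\mathbb{P}(|u-Y|=1/3)=0$.
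\end{proof}

\subsection{The smoothed density}
Let $N$ be a norm on $X$ such that $\norm{\cdot}\le N\le\Lambda\norm{\cdot}$, and
whose modulus of smoothness is at most $Kt^\alpha$. Balls and distances always refer
to the original norm. For a finite Borel measure $\nu$, define
\begin{gather}\label{eq:theta}
\Theta(x,r)=r^{-k}\int\phi\big(N(y-x)/r\big)\,d\nu(y)\,.
\end{gather}
The integrand vanishes outside $B_{r/2}(x)$, so $\Theta(x,r)\le r^{-k}\nu(B_r(x))$.
The next lemma is the main point of the paper.

\begin{lemma}[Density Lemma]\label{lem:step}
Let $W$ be an affine $k$-plane parallel to a subspace which is round for $N$. Then
every ball $B_r(x)$ contains a ball $B_{r/3}(x')$ with
\begin{gather*}
\Theta(x',r/3)\ge\Theta(x,r)-c_1r^{-k-\alpha}\int_{B_r(x)}d(y,W)^\alpha\,d\nu(y)\,,
\qquad c_1=c_1(k,\alpha,K)\,.
\end{gather*}
\end{lemma}

\begin{proof}
After scaling and translating, $r=1$ and $W=V$ is a round subspace, with projection
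$\pi$. Fix $y\in X$ and write $y=v+w$ with $v=\pi y$. Since $I-\pi$ vanishes on $V$,
we have $N(w)\le2\Lambda\,d(y,V)$.

For nonzero $u\in V$ we have $N(u\pm w)\ge N(u)$, because $\pi w=0$. By smoothness,
$N(u+w)+N(u-w)\le2N(u)+2KN(u)^{1-\alpha}N(w)^\alpha$. Together these give the
Pythagorean inequality
\begin{gather}\label{eq:pyth}
0\le N(u+w)-N(u)\le2KN(u)^{1-\alpha}N(w)^\alpha\,.
\end{gather}
We claim that for every $z\in V$,
\begin{gather}\label{eq:compare}
\phi(3N(v-z))\le\phi(3N(y-z))+cN(w)^\alpha\,.
\end{gather}
If $N(v-z)\ge1/36$, apply \eqref{eq:pyth} with $u=v-z$ and use that $\phi$ is
Lipschitz. If $N(w)\ge1/36$, use $\phi\le1$. Otherwise $3N(y-z)\le1/6$, and so
$\phi(3N(y-z))=1$.

Let $\sigma$ be normalized Lebesgue measure on $\{z\in V:N(z-\pi x)<1/3\}$. We use in
turn that $\phi$ is nonincreasing, the identity \eqref{eq:refine} in the Euclidean
space $(V,N)$, and \eqref{eq:compare}:
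\begin{align*}
\phi(N(y-x))\le\phi(N(v-\pi x))&=3^k\int\phi(3N(v-z))\,d\sigma(z)\\
&\le3^k\int\phi(3N(y-z))\,d\sigma(z)+c_1d(y,V)^\alpha\,.
\end{align*}
Integrate over $y\in B_{1/2}(x)$ and exchange the integrals. It follows that some
$z\in V$ satisfies
\begin{gather*}
\Theta(z,1/3)\ge3^k\int_{B_{1/2}(x)}\phi(3N(y-z))\,d\nu(y)
\ge\Theta(x,1)-c_1\int_{B_1(x)}d(y,V)^\alpha\,d\nu(y)\,.
\end{gather*}
If the right side is positive, then $B_{1/6}(z)$ meets $B_{1/2}(x)$. In that case
$B_{1/3}(z)\subset B_1(x)$, and we take $x'=z$. Otherwise we take $x'=x$.
\end{proof}

\section{The top scale: an example}\label{sec:example}

Here we show that \eqref{eq:top} cannot be dropped in case i. Let $X=\ell^1$, with
standard basis $\{e_i\}$, and fix any $k$. For $n\ge1$ and $\eps\in(0,1/4)$, put
\begin{gather*}
\cS=\{(1-\eps)e_i:1\le i\le n\}\,,\qquad\mu=\sum_{s\in\cS}\delta_s\,,\qquad
r_s=1/2\,.
\end{gather*}
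Distinct points of $\cS$ are at distance $2-2\eps$, so $\beta_\mu(s,r)=0$ for
$r\le2-2\eps$. Testing with a plane through the origin gives $\beta_\mu(s,r)^2\le n$
for $r\ge1$. Hence
\begin{gather*}
\int_{r_s}^2\beta_\mu(s,r)\,\frac{dr}{r}\le\sqrt n\,\log\frac{1}{1-\eps}\le1
\end{gather*}
once $\eps$ is small in terms of $n$, and \eqref{eq:dini} holds with $\alpha=M=1$.
Each ball $B_{r_s}(s)$ has mass one, so \eqref{eq:conclusion} would give
$n\le c+2^kc$. This fails for large $n$.

\section{Mass Lemma}

\subsection{Intuition for the Mass Lemma}
Both estimates in \eqref{eq:conclusion} can be read as upper bounds for the mass of a
measure whose density is at most about $M$ at the bottom scale. For the first
estimate, that measure is $\mu$ with its dense balls removed. For the second, it is
$\mu$ on the dense balls, scaled down until each ball has mass about $Mr_s^k$. So a
single mass bound is enough. We state it now and prove it in Section
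\ref{sec:proof}.

\begin{lemma}[Mass Lemma]\label{lem:mass}
Let $X,k,\alpha$ be as in case i, ii or iii. Let $\nu$ be a finite Borel measure on
$X$, and let $m>0$. Suppose the balls $\{B_{t_s}(s)\}_{s\in\cE}$, with $0<t_s\le1$,
cover $\nu$-almost all of $X$, and that for every $s\in\cE$
\begin{gather}\label{eq:mass-hyp}
\nu(B_{2t_s}(s))\le m\,t_s^k\,,\qquad
\int_{t_s}^\infty\beta_\nu(s,r)^\alpha\,\frac{dr}{r}\le m^{\alpha/2}\,.
\end{gather}
Then $\nu(B_1(0))\le cm$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main} given Lemma \ref{lem:mass}}
Assume first that \eqref{eq:top} holds. By \eqref{eq:inclusion} we have
$\beta_\mu(s,r)\le c\beta_\mu(s,20r)$, which we use for $r\le1/10$. Since $\mu$ is
concentrated on $B_1(0)$, \eqref{eq:top} gives $\beta_\mu(s,r)^2\le r^{-k-2}M$, which
we use for $r\ge1/10$. Together with \eqref{eq:dini}, these yield
\begin{gather}\label{eq:extended}
\int_{r_s/20}^\infty\beta_\mu(s,r)^\alpha\,\frac{dr}{r}\le cM^{\alpha/2}
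\quad\text{for all }s\in\cS\,.
\end{gather}

Write $Q_s=B_{r_s/10}(s)$, and call $s\in\cS$ \emph{dense} if $\mu(Q_s)>Mr_s^k$. The
Vitali lemma \cite[Theorem 1.2]{hei} says that any family of balls of bounded radii
in a metric space has a disjoint subfamily whose fivefold enlargements cover the
original family. So there is a set $\cS'$ of dense points such that the balls
$\{B_{r_s/5}(s)\}_{s\in\cS'}$ are disjoint, and the open set
$U=\bigcup_{s\in\cS'}B_{r_s}(s)$ contains all dense points.

Let $\cF\subset\cS'$ be finite. Take any $m>M$ such that $\mu(Q_s)\ge mr_s^k$ for all
$s\in\cF$, and define
\begin{gather*}
\nu=\mu\llcorner(X\setminus U)+\sum_{s\in\cF}\frac{mr_s^k}{\mu(Q_s)}\,
\mu\llcorner Q_s\ \le\ \mu\,.
\end{gather*}
Let $\cE=(\cS\setminus U)\cup\cF$, with $t_s=r_s/20$ on $\cS\setminus U$ and
$t_s=r_s/10$ on $\cF$. The balls $B_{t_s}(s)$ cover $\nu$-almost all of $X$. Moreover
\begin{gather*}
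\nu(B_{2t_s}(s))\le mr_s^k\le20^km\,t_s^k\quad\text{for all }s\in\cE\,.
\end{gather*}
For $s\in\cS\setminus U$ this holds because $s$ is not dense. For $s\in\cF$ it holds
because $B_{r_s/5}(s)$ lies in $U$ and misses $Q_{s'}$ for the other $s'\in\cF$. In
view of \eqref{eq:extended}, Lemma \ref{lem:mass} applies with $cm$ in place of $m$,
and gives
\begin{gather*}
\mu(B_1(0)\setminus U)+m\sum_{s\in\cF}r_s^k=\nu(B_1(0))\le cm\,.
\end{gather*}
As $\cF$ is arbitrary, $\cS'$ is countable and $\sum_{s\in\cS'}r_s^k\le c$. Letting
$m\downarrow M$ gives the measure estimate.

\vspace{3mm}

Now suppose $X$ is uniformly smooth, and do not assume \eqref{eq:top}. By Lemma
\ref{lem:three}, $\cS$ is covered by at most two balls $B_{2-\eps}(s_i)$ with
$s_i\in\cS$. Let $\mu_i$ be the restriction of $\mu$ to $B_{2-\eps}(s_i)$. For
$r\in[2-\eps,2]$ we have $\beta_{\mu_i}(0,1)^2\le2^{k+2}\beta_\mu(s_i,r)^2$, so
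\eqref{eq:dini} gives $\beta_{\mu_i}(0,1)^2\le c(k,\alpha,\eps)M$. We apply the case
already proved to each $\mu_i$, with $M$ multiplied by this constant, and take the
union of the resulting families. \qed

\section{Proof of Mass Lemma \ref{lem:mass}}\label{sec:proof}

We suppose that some ball has very large density. Lemma \ref{lem:step} then produces
nested balls of large density at every smaller scale, which the first inequality in
\eqref{eq:mass-hyp} forbids.

\subsection{Choice of the first ball}
Dividing $\nu$ by $m$, we may assume $m=1$. We may also assume that $t_s\ge\delta$
for some $\delta>0$. Indeed, the hypotheses persist if we keep only the balls with
$t_s\ge\delta$ and restrict $\nu$ to their union, and we can let $\delta\to0$ at the
end. Define
\begin{gather*}
U_r=\bigcup_{t_s\le2r}B_{t_s}(s)\,,\qquad
A=\sup_{x\in X,\ r>0}r^{-k}\nu(B_r(x)\cap U_r)\,.
\end{gather*}
Then $\nu(B_1(0))\le A$, and $A<\infty$ because $U_r$ is empty for $r<\delta/2$. We
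assume that $A>A_0$, for a large constant $A_0=A_0(k,\alpha,K)$, and derive a
contradiction.

Choose $x_0$ and $R$ with $\nu(B_R(x_0)\cap U_R)\ge AR^k/2$. Replace $\nu$ by its
restriction to $B_R(x_0)\cap U_R$ and discard the balls with $t_s>2R$, keeping the
same number $A$. We call the remaining balls $B_{t_s}(s)$ the \emph{covering balls}.
They still cover $\nu$-almost all of $X$ and satisfy \eqref{eq:mass-hyp}. For any
Borel set $F\subset B_r(x)$, there are two possibilities.
\begin{enumerate}
\item[A)] Every covering ball meeting $F$ has $t_s\le2r$. Then $\nu$-almost all of
$F$ lies in $U_r$, so $\nu(F)\le Ar^k$.
\item[B)] Some covering ball with $t_s>2r$ meets $F$. Then $F\subset B_{2t_s}(s)$, so
$\nu(F)\le t_s^k$.
\end{enumerate}
We call $B_r(x)$ \emph{admissible} if A) holds for $F=B_r(x)$.

\subsection{Construction}
Set $r_j=6\Lambda R\,3^{-j}$ and $a=(6\Lambda)^{-k}/4$. We shall choose nested balls
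$B_j=B_{r_j}(x_j)$, starting with the point $x_0$ above. Once $B_j$ is chosen, we
pick an affine $k$-plane $W_j$, parallel to a subspace $V_j$, such that
\begin{gather*}
e_j^2:=r_j^{-k-2}\int_{B_j}d(y,W_j)^2\,d\nu(y)\le\beta_\nu(x_j,r_j)^2+4^{-j}\,.
\end{gather*}
In cases ii and iii, and when $k=0$, let $N=\norm{\cdot}$. Otherwise let $N$ be the
norm given by Lemma \ref{lem:renorm} for $V_0$. Its modulus of smoothness is at most
$t$, as for any norm. Define $\Theta$ by \eqref{eq:theta}. We arrange that for every
$n\ge0$:
\begin{enumerate}
\item[(1)] Density control:
$\Theta(x_n,r_n)\ge2aA-c_1A^{1-\alpha/2}\sum_{j<n}e_j^\alpha$.
\item[(2)] Mass control: $\nu(B_n)\ge aAr_n^k$.
\item[(3)] Radius control: $B_n$ is admissible.
\end{enumerate}
These hold for $n=0$. Indeed, $N(y-x_0)\le r_0/6$ on $B_R(x_0)$, so
$\Theta(x_0,r_0)=r_0^{-k}\nu(X)\ge2aA$, and every covering ball has
$t_s\le2R\le2r_0$. Suppose now that $B_0\supset\dots\supset B_n$ satisfy (1)--(3). We
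make two observations and then choose $B_{n+1}$.

\subsection{Summing the errors}
By (2), some covering ball $B_{t_s}(s)$ meets $B_n$, and by (3) it has $t_s\le2r_n$.
Hence $B_j\subset B_{4r_j}(s)$ for all $j\le n$. By \eqref{eq:inclusion},
$\beta_\nu(x_j,r_j)\le c\beta_\nu(s,r)$ for $r\in[4r_j,12r_j]$. These intervals do
not overlap and lie in $[t_s,\infty)$, so
\begin{gather}\label{eq:sum}
\sum_{j=0}^ne_j^\alpha\le2+c\int_{t_s}^\infty\beta_\nu(s,r)^\alpha\,\frac{dr}{r}
\le c_2\,,
\end{gather}
where $c_2=c_2(k,\alpha)$ does not depend on $n$.

\subsection{Roundness}
We claim that $V_n$ is round for $N$. This is automatic except in case i with
$k\ge1$. In that case $\alpha=1$, and we take $\eta$ as in Lemma \ref{lem:tilt}. Let
$1\le j\le n$ and $z\in X$. Apply A) or B) to $F=B_j\cap B_{3\eta r_j}(z)$, viewed as
a subset of $B_{3\eta r_j}(z)$. Since $B_j$ is admissible, we get
\begin{gather*}
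\nu(F)\le\max\{A(3\eta r_j)^k,(2r_j)^k\}=A(3\eta r_j)^k\,,
\end{gather*}
provided $A_0\ge\eta^{-k}$. By this and (2), Lemma \ref{lem:tilt} applies in $B_j$.
As $B_j\subset B_{j-1}$, it gives $\theta(V_j,V_{j-1})\le cA^{-1/2}(e_j+e_{j-1})$. By
\eqref{eq:sum},
\begin{gather*}
\sum_{j=1}^n\theta(V_j,V_{j-1})\le cA^{-1/2}\le\frac{1}{4k}
\end{gather*}
if $A_0$ is large. The claim follows from Lemma \ref{lem:renorm}.

\subsection{Items (1)--(3)}
Let $B_{n+1}\subset B_n$ be the ball given by Lemma \ref{lem:step} for the plane
$W_n$. Since $B_n$ is admissible, $\nu(B_n)\le Ar_n^k$. H\"older's inequality then
gives
\begin{gather*}
r_n^{-k-\alpha}\int_{B_n}d(y,W_n)^\alpha\,d\nu(y)
\le\big(r_n^{-k}\nu(B_n)\big)^{1-\alpha/2}e_n^\alpha\le A^{1-\alpha/2}e_n^\alpha\,,
\end{gather*}
which proves (1) for $n+1$. By (1) and \eqref{eq:sum},
\begin{gather*}
r_{n+1}^{-k}\nu(B_{n+1})\ge\Theta(x_{n+1},r_{n+1})
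\ge2aA-c_1c_2A^{1-\alpha/2}\ge aA\,,
\end{gather*}
provided $aA_0^{\alpha/2}\ge c_1c_2$. This is (2).

Finally, suppose a covering ball with $t_s>2r_{n+1}$ meets $B_{n+1}$. It also meets
the admissible ball $B_n$, so $t_s\le2r_n=6r_{n+1}$. By B),
$\nu(B_{n+1})\le6^kr_{n+1}^k$, which contradicts (2) provided $aA_0>6^k$. This proves
(3).

\subsection{Finishing the proof of Lemma \ref{lem:mass}}
None of the conditions on $A_0$ depends on $n$ or $\delta$, so the construction never
stops. By (2) and (3), each $B_n$ meets a covering ball with
$\delta\le t_s\le2r_n$. This is impossible, because $r_n\to0$. Hence $A\le A_0$,
which completes the proof of Lemma \ref{lem:mass} and of Theorem \ref{thm:main}.
\qed

\end{document}
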